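\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{\mathrm{Rep}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diam}{diam}

\title[Standard shadowing and time changes]{Standard shadowing and time changes: failure of topological invariance and a characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Topological equivalence preserves the standard shadowing property of flows without singularities. We prove that it does not do so in general: every closed manifold of dimension at least two carries two $C^\infty$ flows with the same oriented orbits, exactly one of which has standard shadowing. We then identify the topological invariant behind this property. When the singular set is totally disconnected and locally maximal, a flow is equivalent to one with standard shadowing if and only if its pseudo-orbits can be traced with a coarse control of the time spent near singularities. This control follows from oriented shadowing when the chain-recurrent set is finite, but not when it is countable.
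\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the shadowing property when its approximate trajectories stay close to exact ones for all time. The property is central to the theory of stability \cite{Pi}, and for homeomorphisms of compact spaces it is an invariant of conjugacy. Flows are usually classified by a weaker relation, \emph{topological equivalence}, which respects oriented orbits and forgets the speed along them. It is therefore a basic problem to decide whether shadowing is an invariant of equivalence.

The answer may depend on how the tracing orbit is allowed to be reparametrized. Let $\Rep$ be the group of increasing homeomorphisms of $\R$, and let $\Rep(\eps)$ consist of those whose difference quotients lie in $[1-\eps,1+\eps]$. Tracing with accuracy $\eps$ is called \emph{oriented} if any element of $\Rep$ may be used, and \emph{standard} if the reparametrization must lie in $\Rep(\eps)$.

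Oriented shadowing is an invariant of equivalence; see \cite{Th,Ko,AV}. Komuro \cite{Ko} proved that the two properties agree for flows without singularities, so standard shadowing is an invariant in that class. Murakami \cite{Mu} extended the agreement to flows with finitely many singularities, each Lyapunov stable in forward or backward time. In general the properties differ, as shown by Tikhomirov \cite{Ti} in dimension four and by Jain, Oprocha and Rego \cite{JOR} on surfaces. These examples do not decide the invariance problem, since they say nothing about the other parametrizations of the same orbits. To our knowledge the problem has remained open, and our first result solves it.

\begin{mainthm}\label{A}
Let $M$ be a closed manifold of dimension at least two. There are two $C^\infty$ flows on $M$ with the same oriented orbits, such that one has the standard shadowing property and the other does not.
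\end{mainthm}

Standard shadowing thus behaves like vanishing of topological entropy, whose invariance also fails in the presence of singularities \cite{Oh,SYZ}. The proof uses the device of \cite[Section~3]{JOR}, in which a flow is slowed down in two consecutive flow boxes and sparse crossing times obstruct standard shadowing. We show that the same orbits can be given crossing times that are dense on a logarithmic scale, and that standard shadowing then holds.

Theorem~\ref{A} raises the problem of describing the equivalence classes that contain a flow with standard shadowing. The following notion provides the description.

\begin{definition}\label{def:coarse}
A flow $\phi$ on $X$ has the \emph{coarse shadowing property} if, for every compact $K\subset X\setminus\Sing(\phi)$, there is a nondecreasing function $b\colon[0,\infty)\to[0,\infty)$ with the following property. For every $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit $\xi$ is $\eps$-traced with some $h\in\Rep$ satisfying
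\begin{equation}\label{eq:coarse}
h(t)-h(s)\le b(t-s)\quad\text{and}\quad t-s\le b\bigl(h(t)-h(s)\bigr)
\end{equation}
whenever $s<t$ and $\xi(s),\xi(t)\in K$.
\end{definition}

The function $b$ may grow arbitrarily fast, but it may not depend on $\eps$. Standard shadowing implies coarse shadowing with $b(T)=2T$, and coarse shadowing implies oriented shadowing.

\begin{mainthm}\label{B}
Let $\phi$ be a flow on a compact metric space whose singular set is totally disconnected and locally maximal. Then $\phi$ is topologically equivalent to a flow with the standard shadowing property if and only if it has the coarse shadowing property.
\end{mainthm}

The hypothesis holds, for instance, when all singularities are hyperbolic. We do not treat arbitrary singular sets. The proof accelerates the flow near its singularities, so that a passage of length $2P$ takes time $2\Phi(P)$. If $\Phi$ grows slowly enough, passages whose lengths were only coarsely comparable end up with lengths that differ by a bounded amount. The resulting flow is continuous, but need not be smooth when $\phi$ is.

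Our last two results compare coarse and oriented shadowing.

\begin{mainthm}\label{C}
A flow on a compact metric space whose chain-recurrent set is finite has the oriented shadowing property if and only if it is topologically equivalent to a flow with the standard shadowing property.
\end{mainthm}

\begin{mainthm}\label{D}
There is a flow on a compact connected metric space, with countable chain-recurrent set, that has the oriented shadowing property and is not topologically equivalent to any flow with the standard shadowing property.
\end{mainthm}

Section~\ref{sec:prelim} contains definitions and general facts on pseudo-orbits. Theorem~\ref{A} is proved in Section~\ref{sec:examples} and Theorem~\ref{B} in Section~\ref{sec:coarse}. Section~\ref{sec:oriented} proves Theorems~\ref{C} and~\ref{D}, and Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

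Throughout, $(X,d)$ is a compact metric space and flows are continuous. We write $\Sing(\phi)$ for the set of fixed points of $\phi$, and call the other points \emph{regular}. The singular set is \emph{locally maximal} if it has a neighborhood containing no entire regular orbit.

A \emph{$\delta$-pseudo-orbit} is a map $\xi\colon\R\to X$, not necessarily continuous, such that
\[
d\bigl(\phi_u(\xi(t)),\xi(t+u)\bigr)\le\delta\qquad(t\in\R,\ 0\le u\le1).
\]
It is \emph{$\eps$-traced} by $x\in X$ with $h\in\Rep$ if $d(\xi(t),\phi_{h(t)}(x))\le\eps$ for all $t$. The flow has the \emph{oriented shadowing property} if for every $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\eps$-traced. It has the \emph{standard shadowing property} if, in addition, $h$ can be taken in $\Rep(\eps)$. One obtains the same properties using chains of orbit segments, or requiring $h(0)=0$.

The symbol $o(1)$ denotes a quantity tending to zero with $\delta$, uniformly in $\xi$, once the constants chosen before $\delta$ are fixed. Two elementary facts will be used without comment.
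\begin{enumerate}
\item For fixed $L$, a $\delta$-pseudo-orbit is $o(1)$-close on $[t-L,t+L]$ to the orbit of $\xi(t)$.
\item If $\delta$ is small and $\xi$ maps an interval into a fixed finite union of disjoint compact sets, then it maps the interval into one of them.
\end{enumerate}

A flow $\psi$ is a \emph{time change} of $\phi$ if $\Sing(\psi)=\Sing(\phi)$ and for every regular $x$ there is $a(x,\cdot)\in\Rep$ with
\[
a(x,0)=0,\qquad \phi_t(x)=\psi_{a(x,t)}(x).
\]
This relation is symmetric. The function $a$ is unique, so it satisfies $a(x,t+u)=a(x,t)+a(\phi_t(x),u)$. Two flows are \emph{topologically equivalent} if one is conjugate to a time change of the other. Conjugacies preserve all three shadowing properties, so only time changes need to be considered.

The next lemma is well known. For part (2), compare \cite{Ko} and \cite[Section~4]{JOR}.

\begin{lemma}\label{lem:time}
\begin{enumerate}
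\item The function $a$ is continuous on $(X\setminus\Sing(\phi))\times\R$.
\item Let $K\subset X\setminus\Sing(\phi)$ be compact and $0<\eps<1$. For every sufficiently small $\tau>0$ there is $\rho>0$ such that the following holds. If a $\rho$-pseudo-orbit $\xi$ is $\rho$-traced with $h$, then
\[
|h(s+L)-h(s)-L|\le\eps L\qquad\text{whenever }\xi(s)\in K,\ L\in[\tau,2\tau].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(x_n,t_n)\to(x,t)$ with $x$ regular, and take a small $c>0$, so that $\psi_c(x)\ne x$. Suppose that $|a(x_n,t_n)-a(x,t_n)|\ge c$ infinitely often. Then this difference equals $c$ at some time $u_n$ between $0$ and $t_n$. A limit $u$ of these times satisfies $\psi_{a(x,u)\pm c}(x)=\phi_u(x)=\psi_{a(x,u)}(x)$, a contradiction.

(2) The periods of the points of $K$ have a positive lower bound; take $2\tau$ below it. If the statement fails for $\rho_n\to0$, choose $u_n\in[0,L_n]$ with $|h_n(s_n+u_n)-h_n(s_n)-u_n|=\eps L_n$. In the limit we get $z\in K$ with $\phi_u(z)=\phi_{u\pm\eps L}(z)$ and $0<\eps L\le2\tau$, which is impossible.
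\end{proof}

We next carry pseudo-orbits from a flow to a time change. Given $\xi$ and $k\in\Rep$, call the \emph{step} $[n,n+1]$, $n\in\mathbb Z$, \emph{natural} if $\xi(n)$ is regular and
\[
k(n+u)-k(n)=a(\xi(n),u)\qquad(0\le u\le1).
\]
Suppose that $\xi(s)$ lies in a fixed compact set of regular points, that $|t-s|$ is bounded by a fixed constant, and that the steps between $s$ and $t$ are natural. Then Lemma~\ref{lem:time}(1) gives
\begin{equation}\label{eq:natural}
k(t)-k(s)=a(\xi(s),t-s)+o(1).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\psi$ be a time change of $\phi$, let $\Sing(\phi)$ be totally disconnected, and let $\delta'>0$. For every sufficiently small open neighborhood $V$ of $\Sing(\phi)$ there is $\delta>0$ such that the following holds. If $\xi$ is a $\delta$-pseudo-orbit of $\phi$, $k\in\Rep$, and every step with $\xi(n)\notin V$ is natural, then $\xi\circ k^{-1}$ is a $\delta'$-pseudo-orbit of $\psi$.
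\end{lemma}

\begin{proof}
Choose finitely many disjoint compact sets $U_i$, whose interiors cover $\Sing(\phi)$, with $\diam\psi_{[0,1]}(U_i)\le\delta'$. Take $V$ so small that $\psi_{[-1,1]}(\phi_{[0,1]}(\overline V))$ lies in the interior of $\bigcup U_i$. The steps starting outside $V$ have $k$-length bounded below by a positive constant.

Let $J=[s,t]$ satisfy $k(t)-k(s)\le1$. If all steps meeting $J$ start outside $V$, then $t-s$ is bounded, and \eqref{eq:natural} shows that $\xi(t)$ is $o(1)$-close to $\psi_{k(t)-k(s)}(\xi(s))$.

Otherwise, every time in $J$ either lies in a step starting in $V$, or is joined to such a step inside $J$ by boundedly many steps starting outside $V$. By \eqref{eq:natural} and the choice of $V$, we get $\xi(J)\subset\bigcup U_i$ for small $\delta$. Hence $\xi(J)$ lies in a single $U_i$, and both $\xi(t)$ and $\psi_{k(t)-k(s)}(\xi(s))$ belong to $\psi_{[0,1]}(U_i)$.
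\end{proof}

In particular, the lemma recovers the invariance of oriented shadowing for these flows.

We call $\phi$ \emph{gradient-like} if $\Sing(\phi)$ is totally disconnected and some continuous function $f$ increases strictly along regular orbits and takes finitely many values on $\Sing(\phi)$. Every regular orbit then runs from one singularity to another. A \emph{broken orbit} is a sequence $\sigma_0,\gamma_1,\sigma_1,\dots,\gamma_l,\sigma_l$, with $l\ge0$, in which $\gamma_i$ is a regular orbit from $\sigma_{i-1}$ to $\sigma_i$. Its \emph{ends} are $\sigma_0$ and $\sigma_l$, and its \emph{breaks} are the other $\sigma_i$. We use the usual compactness of broken trajectories in the following form.

\begin{lemma}\label{lem:limit}
Let $\xi_n$ be $\delta_n$-pseudo-orbits of a gradient-like flow, with $\delta_n\to0$. Along a subsequence, there are a broken orbit and times $t_n^1<\dots<t_n^l$, with $t_n^{i+1}-t_n^i\to\infty$, such that:
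\begin{enumerate}
\item $\xi_n(t_n^i+\cdot)$ converges locally uniformly to a parametrization of $\gamma_i$ by the flow;
\item for every $\eta>0$ there is $L$ such that, for large $n$, $\xi_n$ is $\eta$-close to $\sigma_i$ on $[t_n^i+L,t_n^{i+1}-L]$. Here $t_n^0=-\infty$ and $t_n^{l+1}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact interval strictly between each two consecutive values of $f|_{\Sing(\phi)}$, and call its preimage under $f$ a band. Every regular orbit crosses a band. Near a band, $f$ gains a definite amount in unit time. Along $\xi_n$ it never loses more than $o(1)$ in a time at most one. So the set of times at which $\xi_n$ lies in a given band has diameter bounded independently of $n$.

Pick one such time for each band that is visited. Pass to a subsequence along which the differences of these times converge or tend to infinity, and keep one time from each group at bounded distance. A further subsequence satisfies (1).

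If $|u_n-t_n^i|\to\infty$ for all $i$, every limit of $\xi_n(u_n+\cdot)$ is an orbit meeting no band, hence a singularity. Thus, for $L$ and $n$ large, $\xi_n$ is close to $\Sing(\phi)$ on the intervals in (2). By total disconnectedness it is close to a single singularity on each of them. This proves (2), and shows that $\gamma_{i+1}$ starts where $\gamma_i$ ends. When $l=0$, we also extract a subsequence along which $\xi_n(0)$ converges.
\end{proof}

We say that $\xi_n$ \emph{converges} to this broken orbit.

\section{Standard shadowing is not a topological invariant}\label{sec:examples}

In this section we prove Theorem~\ref{A}. The two flows differ only in the value of an exponent $\kappa$.

\medskip\noindent\emph{The initial flow.}
Let $Y$ be a Morse--Smale gradient field on $M$, with Morse function $f$. Being structurally stable, $Y$ has the standard shadowing property \cite[Chapter~2]{Pi}. The orbits running from a source to a sink form a nonempty open set. So we may choose a closed disc $Z$ of codimension one, in a regular level of $f$, whose points all run from one source to one sink.

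The orbits through $Z$ fill a tube with coordinates $(z,y)\in Z\times\R$ in which $Y=\partial_y$. After multiplying $Y$ by a positive function, we may assume that $f$ depends only on $y$ for $|y|\le5$. Write $z=(s,z')\in\R\times\R^{\dim M-2}$, with $z=0$ the center of $Z$.

\medskip\noindent\emph{The multiplier.}
For $\kappa>0$, define near $z=0$
\[
g_1(z)=e^{-|s|^{-\kappa}}\cos^2(1/s)+|z'|^2,\qquad
g_2(z)=e^{-|s|^{-\kappa}}\sin^2(1/s)+|z'|^2,
\]
where the first terms are $0$ at $s=0$. These functions are $C^\infty$. Replace $g_j$ by $\chi g_j+1-\chi$, where $\chi\colon Z\to[0,1]$ is a fixed bump function with small support that equals $1$ near $0$. Then $0\le g_j\le1$, and $g_j=1$ near $\partial Z$. The zeros of $g_j$ do not depend on $\kappa$, and all of them except $z=0$ are isolated. The only common zero of $g_1$ and $g_2$ is $z=0$.

Let $\beta\colon\R\to[0,1]$ be smooth, supported in $(-1,1)$, equal to $1$ only at $0$, and with $\beta''(0)<0$. Following \cite[Section~3]{JOR}, put
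\[
\mu(z,y)=1-\beta(y)\bigl(1-g_1(z)\bigr)-\beta(y-3)\bigl(1-g_2(z)\bigr)
\]
on the tube and $\mu=1$ elsewhere. Let $\phi^\kappa$ be the flow of $\mu Y$. We call $\{|y|\le1\}$ and $\{|y-3|\le1\}$ the first and second \emph{gates}.

The new singularities are the points $(z,0)$ with $g_1(z)=0$ and the points $(z,3)$ with $g_2(z)=0$. All the flows $\phi^\kappa$ are smooth and gradient-like, and they have the same oriented orbits. If $g_j(z)>0$, the line $\{z\}\times\R$ crosses the $j$th gate in time $\theta(g_j(z))$, where
\[
\theta(g)=\int_{-1}^1\frac{dy}{1-\beta(y)+g\beta(y)}.
\]
The function $\theta$ is continuous and decreasing. It is comparable to $g^{-1/2}$, since $1-\beta(y)$ is comparable to $y^2$. Directly from the formula,
\begin{equation}\label{eq:theta}
\theta(g)\le\theta(cg)\le\theta(g)/c\qquad(0<c\le1).
\end{equation}

\begin{proposition}\label{prop:yes}
The flow $\phi^{1/2}$ has the standard shadowing property.
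\end{proposition}

\begin{proof}
It suffices to show that if $\delta_n$-pseudo-orbits $\xi_n$, with $\delta_n\to0$, converge to a broken orbit $\Gamma$, then they are $\eps_n$-traced with reparametrizations in $\Rep(\eps_n)$ for some $\eps_n\to0$.

If $\Gamma$ has no break, it traces $\xi_n$ with a translation of time. If $\Gamma$ misses the tube, it lies at positive distance from the gates. Then $\xi_n$ is a pseudo-orbit of $Y$ for large $n$, and the orbits of $Y$ that trace it also avoid the gates. Otherwise $\Gamma$ lies in the closure of a single line $\{z_0\}\times\R$, and its breaks lie in the gates.

Assign a number $\lambda_n^j$ to each gate $j$ that contains a singularity of $\Gamma$. If that singularity is the break $\sigma_i$, let $\theta(\lambda^j_n)=t_n^{i+1}-t_n^i$. If it is an end, let $\lambda_n^j=0$. In both cases $\lambda_n^j\to0$. We claim that there are $z_n\to z_0$ with
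\begin{equation}\label{eq:target}
g_j(z_n)=(1+o(1))\lambda_n^j\qquad\text{for each of these gates.}
\end{equation}

If $z_0\ne0$, only one gate is concerned, and the intermediate value theorem gives $z_n$. If $z_0=0$, both gates are concerned, and we write
\[
(\lambda_n^1,\lambda_n^2)=\Lambda_n(\cos^2\vartheta_n,\sin^2\vartheta_n),\qquad 0<\Lambda_n\to0.
\]
Choose $u_n\in\vartheta_n+\pi\mathbb Z$ within distance $\pi$ of $(\log\Lambda_n)^2$. Then $e^{-\sqrt{u_n}}=(1+o(1))\Lambda_n$, so $z_n=(1/u_n,0)$ satisfies \eqref{eq:target}.

Consider the orbit in $\{z_n\}\times\R$ through the height of a point of $\gamma_1$. By \eqref{eq:target}, it crosses the gates in which $\Gamma$ breaks and stops in the gates in which $\Gamma$ ends. It therefore converges to $\Gamma$ in the sense of Lemma~\ref{lem:limit}. By \eqref{eq:theta}, it takes time $(1+o(1))(t_n^{i+1}-t_n^i)$ to go from $\gamma_i$ to $\gamma_{i+1}$.

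Match this orbit with $\xi_n$ by translations on the intervals $[t_n^i-L,t_n^i+L]$ and on the two unbounded complementary intervals, and affinely in between. All slopes tend to $1$. The tracing error tends to $0$ as $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proposition}\label{prop:no}
The flow $\phi^{2}$ does not have the standard shadowing property.
\end{proposition}

\begin{proof}
Let $p_1$ and $p_2$ be the singularities on the line $z=0$ at heights $0$ and $3$. For every $\delta>0$ and every sufficiently large $T$, there is a $\delta$-pseudo-orbit along this line which rests at $p_1$ in the distant past, passes the height $3/2$ at time $0$, waits at $p_2$, and passes the height $9/2$ at time $T$.

Suppose that it is $\eps$-traced with $h\in\Rep(\eps)$, for a small fixed $\eps$. The tracing orbit starts at a singularity near $p_1$ and crosses the second gate. Its line therefore has $z'=0$, $s\ne0$ and $\cos(1/s)=0$. So its crossing time is one of the numbers
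\[
\theta_j=\theta\bigl(e^{-(\pi/2+j\pi)^2}\bigr),\qquad j\ge0.
\]
This crossing time differs from $h(T)-h(0)$ by a bounded amount, so it lies in $[T/2,2T]$ when $T$ is large. But $\theta_{j+1}/\theta_j\to\infty$, and $T=\sqrt{\theta_j\theta_{j+1}}$ gives a contradiction for large $j$.
\end{proof}

Propositions~\ref{prop:yes} and~\ref{prop:no} prove Theorem~\ref{A}.

\section{Coarse shadowing and time changes}\label{sec:coarse}

We prove the two implications of Theorem~\ref{B} separately. Since standard shadowing implies coarse shadowing, necessity follows from the next statement.

\begin{proposition}\label{prop:invariant}
Let $\Sing(\phi)$ be totally disconnected. If a time change $\psi$ of $\phi$ has the coarse shadowing property, then so does $\phi$.
\end{proposition}

\begin{proof}
Fix $K$ and a compact neighborhood $K_1$ of $K$ without singularities. Apply Lemma~\ref{lem:time}(1) to both directions of the time change. It gives a nondecreasing $b_0$, with $b_0(T)\ge T$, such that
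\begin{equation}\label{eq:b0}
|a(x,\pm T)|\le b_0(T),\qquad T\le b_0(a(x,T))\qquad(x\in K_1,\ T\ge0).
\end{equation}
Let $\eps$ be so small that $K_1$ contains the closed $\eps$-neighborhood of $K$. Let $\delta'$ be given by the coarse shadowing of $\psi$ for $K$ and $\eps$. Take $V$ as in Lemma~\ref{lem:transfer}, with $\overline V$ disjoint from $\phi_{[-1,1]}(K_1)$. Choose an integer $C$ with $1/C\le a(x,1)\le C$ for $x\notin V$.

Let $\xi$ be a $\delta$-pseudo-orbit of $\phi$ with $\delta$ small, and call $s$ a \emph{visit} if $\xi(s)\in K$. Define $k\in\Rep$ as follows. The step $[n,n+1]$ is natural if $\xi(n)\notin V$ or if $n$ is within $C+1$ of a visit. On the other steps $k$ has slope one. Then $\xi\circ k^{-1}$ is a $\delta'$-pseudo-orbit of $\psi$.

Let $s<t$ be visits, $T=t-s$ and $\Theta=k(t)-k(s)$. We show that each of $T$ and $\Theta$ is bounded by a function of the other that depends only on $b_0$.

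If $T\le C$, then \eqref{eq:natural} and \eqref{eq:b0} give $\Theta\le b_0(T)+1$ and $T\le b_0(\Theta+1)$.

Suppose that $T>C$. Every step has $k$-length at most $2b_0(C+2)+1$, so
\[
\Theta\le(T+2)\bigl(2b_0(T+2)+1\bigr).
\]
Applying \eqref{eq:natural} on $[s,s+C]$ gives $C\le b_0(\Theta+1)$. A step of $k$-length less than $1/C$ starts within $C+1$ of a visit, while the step containing that visit starts outside $V$. Hence any $2C+5$ consecutive steps include one of $k$-length at least $1/C$. It follows that
\[
T\le(2C+5)(C\Theta+1)+2,\qquad\text{where }C\le b_0(\Theta+1).
\]

Now let $x$ and $g$ trace $\xi\circ k^{-1}$ under $\psi$ as in Definition~\ref{def:coarse}. If $x$ is singular, there are no visits and we take $h=\mathrm{id}$. Otherwise define $h$ by $a(x,h(t))=g(k(t))$. Then $x$ and $h$ trace $\xi$ under $\phi$ with accuracy $\eps$. For visits $s<t$ we have $\phi_{h(s)}(x)\in K_1$. So \eqref{eq:b0} bounds each of $h(t)-h(s)$ and $g(k(t))-g(k(s))$ in terms of the other. Composing the three comparisons gives \eqref{eq:coarse}, with $b$ independent of $\eps$.
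\end{proof}

For the converse, we need to measure how deeply an orbit enters a neighborhood of the singular set. The following function plays the role of the entrance and exit times of an isolating block \cite{Co}.

\begin{lemma}\label{lem:height}
Let $N$ be a compact neighborhood of $\Sing(\phi)$ containing no entire regular orbit. There is a continuous function $w\colon X\to[0,\infty]$, vanishing outside $N$, with $w^{-1}(\infty)=\Sing(\phi)$ and the following property. If $x$ is regular and $(t_-,t_+)$ is a maximal interval on which $w(\phi_t(x))>0$, then
\begin{equation}\label{eq:tent}
w(\phi_t(x))=\min\{t-t_-,\,t_+-t\}\qquad(t_-<t<t_+).
\end{equation}
One of $t_\pm$ may be infinite.
\end{lemma}

\begin{proof}
Choose an open set $V\supset\Sing(\phi)$ with $\overline V\subset\operatorname{Int}N$. Let $q\colon X\to[0,\infty]$ be continuous, equal to $0$ outside $N$ and to $\infty$ on $V$. Put
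\[
w_0(x)=\inf_{t\in\R}\bigl(|t|+q(\phi_t(x))\bigr).
\]
This function is continuous, because $e^{-w_0}$ is a supremum of an equicontinuous family. It is finite exactly at the regular points, so it is bounded by a constant $C$ on $X\setminus V$. Let $w=\max\{w_0-C,0\}$.

An orbit arc in $\{w>0\}$ lies in $V$, so only times before or after the arc contribute to the infimum. Along the arc, $w$ therefore has the form $\min\{t+A,B-t\}$. It vanishes at each finite endpoint, and $A$ or $B$ is infinite if the corresponding endpoint is. This is \eqref{eq:tent}.
\end{proof}

We call $w$ a \emph{height function}, the arcs in \eqref{eq:tent} \emph{tents}, and the maximum of $w$ on a tent its \emph{peak}. Note that $w$ is $1$-Lipschitz along orbits. Coarse shadowing, applied to $K=\{w\le2\}$, implies the following condition.

\begin{quote}
$(*)$ There is a nondecreasing $b$ such that, for every $\eps>0$, all sufficiently accurate pseudo-orbits $\xi$ are $\eps$-traced with an $h$ that satisfies \eqref{eq:coarse} whenever $w(\xi(s)),w(\xi(t))\le2$ and $w\circ\xi\ge1/2$ on $[s,t]$.
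\end{quote}

So the next result completes the proof of Theorem~\ref{B}.

\begin{proposition}\label{prop:main}
Let $\Sing(\phi)$ be totally disconnected and locally maximal. If $(*)$ holds, then some time change of $\phi$ has the standard shadowing property.
\end{proposition}

The argument has four steps.
\begin{enumerate}
\item We build a time change $\psi$ whose height function is $\Phi\circ w$, where $\Phi$ grows slowly compared with $b$.
\item We assign a virtual peak to each long passage of a pseudo-orbit of $\psi$ near the singular set, and convert the pseudo-orbit into one of $\phi$ with the same virtual peaks.
\item We trace it using $(*)$, and find that each long passage is reproduced with a bounded error in $\psi$-time.
\item We replace the reparametrization by a piecewise affine one.
\end{enumerate}

\begin{proof}
\emph{Step 1: the time change.}
Put $B(r)=b(2r)+2$, $r_0=2$ and $r_{n+1}=\max\{B(r_n),r_n+1\}$. Choose a $C^1$ function $\Phi$ on $[0,\infty)$ with $\Phi'>0$, such that $\Phi(r)=r$ on $[0,2]$ and $\Phi(r_n)=n+2$. Then
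\begin{equation}\label{eq:slow}
\Phi(B(r))\le\Phi(r)+2\qquad(r\ge2).
\end{equation}
For regular $x$, define
\[
a(x,t)=\int_0^t\Phi'\bigl(w(\phi_u(x))\bigr)\,du.
\]
The integral diverges along each half-orbit. If $w\to\infty$ along the half-orbit, this follows from \eqref{eq:tent} and $\Phi(\infty)=\infty$. Otherwise, the half-orbit spends infinite time in a set $\{w\le\text{const}\}$.

Define $\psi$ by $\psi_{a(x,t)}(x)=\phi_t(x)$, keeping the singularities fixed. It is continuous at regular points, and $W=\Phi\circ w$ satisfies \eqref{eq:tent} for $\psi$. If $x_n$ tends to a singularity, then $W\ge W(x_n)-T\to\infty$ on the connected sets $\psi_{[-T,T]}(x_n)$. Their diameters tend to zero because $\Sing(\phi)$ is totally disconnected. Hence $\psi$ is a continuous flow.

\medskip\noindent\emph{Choice of constants.}
Fix $0<\eps<1$. We choose the remaining constants in the following order.
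\begin{itemize}
\item Take $m\ge3$ such that $\{W\ge m-1\}$ is covered by finitely many disjoint compact sets of diameter less than $\eps$, each containing a singularity. Call them \emph{pieces}. Put $H=m+5/\eps$.
\item Take $\tau\le1/2$ and $\rho<\eps/4$ as in Lemma~\ref{lem:time}(2), for $\psi$ and $K=\{W\le H+1\}$. We require that $\psi$ move points by less than $\eps/4$ in time $4\tau$, and that $\rho$ be smaller than the distances between pieces. We also require $\min\{W,H+1\}$ to vary by at most $1/4$ between $\rho$-close points.
\item Let $\delta'$ be an accuracy of pseudo-orbits for which $(*)$ gives $\rho$-tracing.
\item Take $H'>H$ so large that Lemma~\ref{lem:transfer}, with the two flows interchanged, applies to $\delta'$ and $V=\{W>H'\}$.
\end{itemize}
Finally, let $\xi$ be a $\delta$-pseudo-orbit of $\psi$, with $\delta$ sufficiently small.

\medskip\noindent\emph{Step 2: passages.}
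A \emph{passage} is a maximal interval on which $W\circ\xi>m$ and which contains a time with $W\circ\xi\ge H$. If a passage equals $\R$, a singularity traces $\xi$. We exclude this case.

At a finite left endpoint $s$ of a passage, $W(\xi(s))=m+o(1)$. The passage lasts at least $H-m-o(1)$, so $\xi(s)$ lies on the ascending side of its tent. Consequently
\[
W(\xi(s-u))=m-u+o(1)\qquad(0\le u\le m),
\]
and the symmetric statement holds at a finite right endpoint $t$.

For a bounded passage with endpoints $s<t$, put $s'=s-m+1$ and $t'=t+m-1$. Then $W\circ\xi\ge1-o(1)$ on $[s',t']$, with value $1+o(1)$ at both ends. The passages extended in this way are at mutual distance at least $2-o(1)$. Define the \emph{virtual peak} $P$ by
\begin{equation}\label{eq:virtual}
t-s=2(\Phi(P)-m),\qquad\text{that is,}\qquad t'-s'=2(\Phi(P)-1).
\end{equation}

\begin{claim}\label{cl:one}
There is $k\in\Rep$ such that $\xi\circ k^{-1}$ is a $\delta'$-pseudo-orbit of $\phi$ and, for every bounded passage,
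\[
k(t')-k(s')=2(P-1)+o(1).
\]
\end{claim}

\begin{proof}
Steps are now taken in $\psi$-time, and a natural step has the corresponding $\phi$-duration. We make every step starting outside $V$ natural, so that Lemma~\ref{lem:transfer} applies. Every other step starts in a passage. In unbounded passages, we give $k$ slope one on these steps.

Consider a bounded passage. If $t'-s'\le2H'+8$, make all steps meeting $[s',t']$ natural. On this interval $\xi$ is $o(1)$-close to a true tent of $W$-peak $\Phi(P)+o(1)$. The required formula follows from \eqref{eq:natural} and \eqref{eq:tent}.

Suppose that $t'-s'>2H'+8$, so that $P>\Phi^{-1}(H'+5)$. A point with $W\le H'$ reaches $\{W=0\}$ within time $H'$, in the past or in the future. So every integer $n\in[s',t']$ with $\xi(n)\notin V$ lies within $H'$ of $s'$ or of $t'$. Make all steps meeting $[s',s'+H']$ or $[t'-H',t']$ natural. At each end, they contribute at most $\Phi^{-1}(H'+2)-1+o(1)$ to $k(t')-k(s')$. The total is less than $2(P-1)$. There remain steps in the middle, all starting in $V$. On them we choose $k$ affine and increasing so that $k(t')-k(s')=2(P-1)$.

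Every half-line contains infinitely many steps whose $k$-length is bounded below, so $k$ is onto.
\end{proof}

\noindent\emph{Step 3: tracing.}
Let $x$ and $h$ be given by $(*)$ for $\xi\circ k^{-1}$, with accuracy $\rho$. The point $x$ is regular, since $\xi$ visits $\{W\le H\}$. Write
\[
y(t)=\phi_{h(k(t))}(x)=\psi_{g(t)}(x),\qquad g\in\Rep.
\]
Then $d(\xi(t),y(t))\le\rho$ for all $t$.

\begin{claim}\label{cl:two}
For every bounded passage, $|g(t)-g(s)-(t-s)|\le\eps(t-s)$.
\end{claim}

\begin{proof}
On $[s',t']$ we have $W\circ y>0$, so $y$ stays in a single tent. It reaches $W$-height at least $H-1/4$ between $s$ and $t$. Hence it passes the top of the tent between these times. Let $P'$ be the $w$-peak of the tent. By \eqref{eq:tent} for the two flows,
\[
\bigl|h(k(t'))-h(k(s'))-2(P'-1)\bigr|\le1,\qquad
\bigl|g(t)-g(s)-2(\Phi(P')-m)\bigr|\le1.
\]
Condition $(*)$ applies on $[k(s'),k(t')]$. With Claim~\ref{cl:one}, it yields $2P'-3\le b(2P)$ and $2P-3\le b(2P')$. Thus $P'\le B(P)$ and $P\le B(P')$. By \eqref{eq:slow},
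\[
|\Phi(P')-\Phi(P)|\le2.
\]
Comparing with \eqref{eq:virtual}, we see that $g(t)-g(s)$ and $t-s$ differ by at most $5$. Since $t-s\ge H-m=5/\eps$, the claim follows.
\end{proof}

\noindent\emph{Step 4: straightening.}
Subdivide the complement of the passages into intervals with lengths in $[\tau,2\tau]$. Let $\tilde g$ agree with $g$ at all endpoints of these intervals and of the passages. Make it affine on the bounded intervals between these points, and of slope one on the unbounded passages. Outside the passages, $W\circ\xi<H$. So Lemma~\ref{lem:time}(2) and Claim~\ref{cl:two} show that $\tilde g\in\Rep(\eps)$.

On a short interval with left endpoint $u$, the points $\xi(t)$ and $\psi_{\tilde g(t)}(x)$ stay within $\eps/4+\delta$ of $\xi(u)$ and within $\eps/4$ of $y(u)$, respectively. Their distance is therefore less than $\eps$. On a passage, $\psi_{\tilde g(t)}(x)$ describes the same arc as $y(t)$. This arc and the corresponding part of $\xi$ lie in $\{W\ge m-1\}$, and hence in the same piece. So $x$ and $\tilde g$ trace $\xi$ with accuracy $\eps$.
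\end{proof}

\section{Oriented versus coarse shadowing}\label{sec:oriented}

We first show that, when the chain-recurrent set is finite, the breaks of a broken orbit can be removed one scale at a time. This produces the control required by $(*)$.

\begin{proof}[Proof of Theorem~\ref{C}]
One implication is the invariance of oriented shadowing. For the other, assume that $\phi$ has oriented shadowing. Its chain-recurrent set is finite and invariant, so it equals $\Sing(\phi)$. By Conley's theorem on Lyapunov functions \cite{Co}, the flow is gradient-like. In particular, $\Sing(\phi)$ is locally maximal. By Proposition~\ref{prop:main}, it suffices to verify $(*)$.

Take a height function $w=\sum_\sigma w_\sigma$, where the $w_\sigma$ are supported in disjoint neighborhoods of the singularities. We compare broken orbits and pseudo-orbits in the Fr\'echet distance, that is, the infimum of the uniform distance over order-preserving parametrizations. A pseudo-orbit at distance less than $\eps$ from a true orbit is $\eps$-traced by it. For a broken orbit $\Gamma$ and a pseudo-orbit $\xi$, put
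\[
P_\sigma(\Gamma)=\max\{1,\max_\Gamma w_\sigma\},\qquad
P_\sigma(\xi)=1+\tfrac12\sup\{|I|:w_\sigma\circ\xi\ge1\text{ on the interval }I\},
\]
with $\sup\emptyset=0$. By \eqref{eq:tent}, for fixed $L\ge1$ we have
\begin{equation}\label{eq:peaks}
\min\{P_\sigma(\xi),L\}=\min\bigl\{\max\{1,\sup w_\sigma\circ\xi\},L\bigr\}+o(1).
\end{equation}

For every $\eta>0$ there is $R(\eta)$ with the following two properties.
\begin{enumerate}
\item[(a)] Every sufficiently accurate pseudo-orbit $\xi$ is $\eta$-close to a broken orbit that contains every $\sigma$ with $P_\sigma(\xi)>R(\eta)$.
\item[(b)] Let $\Gamma$ be a broken orbit and $E$ a set of its breaks. Then $\Gamma$ is $\eta$-close to a broken orbit $\Gamma'$ with the same ends, whose breaks are exactly the points of $E$, and with $P_\sigma(\Gamma')\le R(\eta)$ at all singularities outside $\Gamma'$.
\end{enumerate}
Property (a) follows from Lemma~\ref{lem:limit} by contradiction. The same lemma shows that the broken orbits with two given ends form a totally bounded set. By oriented shadowing, the true orbits with these ends are dense in it. Choose a finite $\eta$-net of true orbits for each pair of ends. Let $R(\eta)$ also bound their finite values $P_\sigma$. Replacing the portions of $\Gamma$ between consecutive ends or points of $E$ by members of these nets gives (b).

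Choose $L_j\uparrow\infty$ and $\eta_j>0$ inductively, with $\eta_{j+1}\le\eta_j/2$ and $L_{j+1}\ge R(\eta_j)$. We require each $\min\{w_\sigma,L_j+2\}$ to vary by at most $1$ between points at distance at most $4\eta_j$. These sequences are fixed once and for all.

Given $\eps$, take $i$ with $4\eta_i<\eps$, and let $\xi$ be sufficiently accurate. Let $\Gamma_i$ be given by (a) with $\eta=\eta_i$. Its ends satisfy $P_\sigma(\xi)=\infty$, and its breaks include every $\sigma$ with $L_{i+1}<P_\sigma(\xi)<\infty$. For $j>i$, obtain $\Gamma_j$ from $\Gamma_{j-1}$ by (b), with $\eta=\eta_j$ and
\[
E=\{\sigma:L_{j+1}<P_\sigma(\xi)<\infty\}.
\]
Stop at an index $J\ge i+2$ for which $L_{J-1}$ exceeds all finite $P_\sigma(\xi)$. Then $\gamma=\Gamma_J$ is a true orbit. It is $2\eta_i$-close to $\xi$, and $2\eta_{j+1}$-close to each $\Gamma_j$.

Let $P=P_\sigma(\xi)$ be finite, and put $P'=P_\sigma(\gamma)$. If $P\le L_i$, then \eqref{eq:peaks} gives $|P'-P|\le2$. Otherwise $L_j<P\le L_{j+1}$ for some $j\ge i$, and we claim that
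\[
L_j-2\le P'\le L_{j+2}+1.
\]
For $j=i$, the lower bound follows from \eqref{eq:peaks}. For $j>i$, it holds because $\Gamma_{j-1}$ contains $\sigma$. The upper bound holds because $P_\sigma(\Gamma_{j+1})\le R(\eta_{j+1})\le L_{j+2}$. Hence each of $P$ and $P'$ is bounded by a function of the other that does not depend on $\eps$.

It remains to pass from peaks to times. We may assume that $\eps$ is small. A broken orbit contains each singularity at most once. So Lemma~\ref{lem:limit} gives a constant $L_*>3$ with the following property. A true orbit, or a sufficiently accurate pseudo-orbit, has at most one excursion into $\{w_\sigma>1/4\}$ that reaches height $L_*$.

Let $[s,t]$ be as in $(*)$. On it, $\xi$ stays near a single $\sigma$, and the tracing orbit stays in a single tent. If $w\circ\xi\le L_*+1$ on $[s,t]$, then $t-s$ and $h(t)-h(s)$ are both bounded by a constant. Otherwise they equal $2P$ and $2P'$, up to bounded errors. This proves $(*)$.
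\end{proof}

\begin{remark}
The time change in Theorem~\ref{C} cannot be omitted. In Section~\ref{sec:examples}, use a single gate, with $g_2\equiv1$ and $g_1$ vanishing only at $0$. Restrict the flow to the closure of a sequence of lines $z_j\to0$ with $\theta(g_1(z_{j+1}))/\theta(g_1(z_j))\to\infty$. The resulting flow has three chain-recurrent points and has oriented shadowing. The argument of Proposition~\ref{prop:no} excludes standard shadowing.
\end{remark}

The proof of Theorem~\ref{C} used the fact that an orbit ending near a singularity ends at that singularity, and can then be continued. We now show that the conclusion fails without this.

\begin{proof}[Proof of Theorem~\ref{D}]
Take any flow $\phi^\kappa$ of Section~\ref{sec:examples}. Consider lines with $z=(s,0)$ and $s\ge0$ small. Let $X$ be the union of the source, the sink, and the following sets:
\begin{itemize}
\item the whole line $s=0$;
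\item the whole lines with $1/s\in\pi/4+\pi\mathbb Z$;
\item the parts $y\ge0$ of the lines with $\cos(1/s)=0$;
\item the parts $y\le3$ of the lines with $\sin(1/s)=0$.
\end{itemize}
The set $X$ is compact, connected and invariant. The restricted flow is gradient-like, and its chain-recurrent set is its countable singular set.

A broken orbit in $X$ with at least one break lies in the closure of the line $s=0$. It runs from the source to the sink, from $p_1$ to the sink, or from the source to $p_2$. These three broken orbits are Fr\'echet limits of true orbits in the second, third and fourth families, respectively. By Lemma~\ref{lem:limit}, the restricted flow has oriented shadowing.

Suppose that it has coarse shadowing, and let $b$ correspond to
\[
K=X\cap\{y\in\{-3/2,\,3/2,\,9/2\}\}.
\]
Fix a small $\eps$ and the associated $\delta$. For all sufficiently large $T_1$ and $T_2$, there is a $\delta$-pseudo-orbit along $s=0$, from the source to the sink, which passes these three heights at times $0$, $T_1$ and $T_1+T_2$.

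Its tracing orbit must belong to the second family. There $g_1=g_2$, so the two gates are crossed in equal times. Hence $h(T_1)-h(0)$ and $h(T_1+T_2)-h(T_1)$ differ by at most a constant $C$. Now \eqref{eq:coarse} gives
\[
T_2\le b\bigl(b(T_1)+C\bigr),
\]
which is false when $T_1$ is fixed and $T_2$ is large. So coarse shadowing fails. By Proposition~\ref{prop:invariant}, no equivalent flow has standard shadowing.
\end{proof}

\section{Questions and further directions}\label{sec:questions}

Local maximality enters Theorem~\ref{B} through the height function. Without it, an orbit can stay near a singularity for a long time without approaching it.

\begin{question}
Which flows with an arbitrary singular set are topologically equivalent to a flow with the standard shadowing property?
\end{question}

The time change in Proposition~\ref{prop:main} accelerates the flow, whereas smoothness at singularities is most easily obtained by slowing it down.

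\begin{question}
If a $C^\infty$ flow satisfies the hypothesis of Theorem~\ref{B} and has coarse shadowing, is it equivalent to a $C^\infty$ flow with standard shadowing?
\end{question}

Finally, the example in Theorem~\ref{D} has infinitely many singularities, and its phase space is not a manifold.

\begin{question}
Does oriented shadowing imply coarse shadowing for smooth flows on closed manifolds whose singularities are hyperbolic?
\end{question}

\end{document}
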